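\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\renewcommand{\c}{{\mathbb C}}
\renewcommand{\o}{{\mathcal O}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\s}{{\mathbb S}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\dres}{{\mathcal{DR}}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Links of singularities with a small resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $(0\in X)$ be a normal complex singularity. Intersecting $X$ with a small
sphere around $0$ gives the {\it link} $L(0\in X)$. A resolution
$\pi:Y\to X$ gives the sheaves $R^i\pi_*\o_Y$ and, if $\pi^{-1}(0)$ is a simple
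normal crossing ({\it snc}) divisor, the dual complex of $\pi^{-1}(0)$.
The homotopy type of this complex depends only on $(0\in X)$
\cite{Pay13, ABW13} and is written $\dres(0\in X)$.

Kapovich and Koll\'ar \cite{KK14} showed that any finitely presented group is
the fundamental group of a link. Koll\'ar then prescribed all three
invariants at once \cite[Thm.7]{Kol13}. This note gives a short proof of his
theorem, in the stronger form where the singularity is isolated.

\begin{thm}\label{main.thm}
For every connected, finite cell complex $T$ there is a normal, isolated
singularity $(0\in X)$ with the following properties.
\begin{enumerate}
\item $\dres(0\in X)$ is the homotopy type of $T$.
\item $\pi_1\bigl(L(0\in X)\bigr)\cong\pi_1(T)$.
\item $R^i\pi_*\o_Y\cong H^i(T,\c)$ for every resolution $\pi:Y\to X$ and
every $i>0$.
\end{enumerate}
\end{thm}

The proof in \cite{Kol13} glues an snc variety from a Voronoi complex, makes it
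a divisor on a variety with determinantal singularities, and resolves these by a
long algorithm. The simplest proof that we know of is the later one of
\cite{Kol14}, which also yields isolated singularities. It builds an snc
divisor $D$ on a smooth variety $P$, blows up the intersection of $D$ with an
ample divisor, contracts $D$ by Artin's theorem, and resolves the
singularities that the blow-up has created. Property (3) then comes from the
infinitesimal neighborhoods of $D$. Property (2) needs more: the loops around
the components of $D$ may survive in the link, so one has to determine the
subgroup they generate and modify the construction to kill it; see
\cite[Sec.4]{Kol14} and \cite[Sec.6]{KK14}.

Most of these difficulties arise because $D$ is contracted as a
{\em divisor}. We contract it in higher codimension instead. If $f$ is the
equation of $D$, we use the hypersurface
$$
Y:=\bigl(f(x)=g_0(x)v_0+\cdots+g_c(x)v_c\bigr)
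$$
in a negative vector bundle over $P$, where the $v_j$ are the fiber coordinates
and the $g_j$ have no common zero. Then $Y$ is smooth, since it is a bundle of
affine spaces over $P$. The contraction of $D$ is induced by a projection, so no
contractibility theorem is needed. The cohomology of $\o_Y$ is read off from one
short exact sequence. Finally, there are no loops around $D$ to kill, since $D$
has real codimension at least $4$ in $Y$. The outcome is the following.

\begin{thm}\label{small.thm}
Let $D$ be a connected snc divisor on a smooth, projective variety $P$ of
dimension $\geq 2$. Then $D$ is the exceptional set of a small resolution
$\pi:Y\to X$ of a normal, isolated singularity $(0\in X)$ such that
\begin{enumerate}
\item $\dres(0\in X)$ is the homotopy type of the dual complex of $D$,
\item $\pi_1\bigl(L(0\in X)\bigr)\cong\pi_1(D)$ and
\item $R^i\pi_*\o_Y\cong H^i(D,\o_D)$ for $i>0$.
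\end{enumerate}
\end{thm}

Theorem \ref{main.thm} follows by taking $D$ to be a part of the boundary of a
toric variety.

The price is paid in the dimension, on which Theorem \ref{main.thm} places no
condition. We can take $\dim X=2\dim P$, so we do not recover the optimal
dimension obtained in \cite{Kol14}.

Several ingredients are borrowed. The equation $f=g_0v_0$ is a chart of the
blow-up used in \cite[Sec.3]{Kol14}, and the idea of blowing up the components
of $D$ one at a time comes from the same place. The toric pair is essentially an
example of Payne \cite[Sec.2]{Pay13}. Affine bundles defined by an inhomogeneous
linear equation are familiar from Jouanolou's device \cite{Jou73} and from
forcing algebras \cite{Bre03}. What we add is the use of such a bundle as a
small resolution.

\subsection*{Content of the Sections}{\ }

Section \ref{sec.snc} attaches a pair $(P,D)$ to $T$. In Section \ref{sec.sing}
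we construct the singularity and compute the fundamental group of its link and
its higher direct images. Section \ref{sec.res} finds the dual complex, which
completes the proofs of Theorems \ref{main.thm} and \ref{small.thm}.

Section \ref{sec.cm} is a supplement. It derives the theorems of \cite{Kol13} on
rational and on Cohen--Macaulay singularities.

\section{Simple normal crossing divisors}\label{sec.snc}

\begin{defn}[Dual complex and nerve]
Let $D=D_1+\cdots+D_m$ be an snc divisor. For a nonempty
$J\subset\{1,\dots,m\}$ write $D_J:=\bigcap_{i\in J}D_i$. The {\it dual complex}
$\DD(D)$ has one $(|J|-1)$-simplex for each connected component of each $D_J$,
with face relations given by reverse inclusion. The {\it nerve} $\NN(D)$ is the
simplicial complex $\{J: D_J\neq\emptyset\}$. The two agree if every nonempty
$D_J$ is connected.
\end{defn}

The next lemma is well known; compare \cite[Sec.4]{Kol13}.

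\begin{lem}\label{nerve.lem}
Let $D$ be a connected snc divisor on a smooth, projective variety.
\begin{enumerate}
\item If the $D_i$ are simply connected and the nonempty $D_i\cap D_j$ are
connected, then $\pi_1(D)\cong\pi_1\bigl(\NN(D)\bigr)$.
\item If every nonempty $D_J$ is connected and has $H^r(D_J,\o_{D_J})=0$ for
$r>0$, then $H^r(D,\o_D)\cong H^r\bigl(\NN(D),\c\bigr)$ for every $r$.
\end{enumerate}
\end{lem}

Proof. A covering space of $D$ is a product $D_i\times F_i$ over each $D_i$.
These are glued by one bijection $\phi_{ij}:F_j\to F_i$ for each nonempty
$D_i\cap D_j$, and $\phi_{ij}\phi_{jk}=\phi_{ik}$ whenever
$D_i\cap D_j\cap D_k\neq\emptyset$. Conversely, such data define a covering
space, because each point has a neighborhood meeting only the $D_i$ that
contain the point. The same data describe the covering spaces of $\NN(D)$. So
the two categories of covering spaces are equivalent, compatibly with the fiber
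$F_1$. This gives (1).

For (2) we use the \v{C}ech sequence
$$
0\to\o_D\to\bigoplus_{|J|=1}\o_{D_J}\to\bigoplus_{|J|=2}\o_{D_J}\to\cdots.
$$
To see that it is exact, pass to formal coordinates with $D=(x_1\cdots x_s=0)$
and consider one monomial at a time. A monomial that is nonzero in $\o_D$
contributes the augmented cochain complex of the simplex on the nonempty set of
those $i\leq s$ for which $x_i$ does not divide it. That complex is exact. Thus
we have an acyclic resolution of $\o_D$, and its global sections form the
cochain complex of $\NN(D)$. \qed

\begin{prop}\label{toric.prop}
For every connected, finite cell complex $T$ there is a smooth, projective toric
variety $P$ of dimension $\geq 3$ and a connected, torus invariant snc divisor
$D\subset P$ such that $\DD(D)$ is homotopy equivalent to $T$,
$$
\pi_1(D)\cong\pi_1(T)\qtq{and} H^i(D,\o_D)\cong H^i(T,\c)\quad\mbox{for every $i$.}
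$$
\end{prop}

Proof. By \cite[Thm.2C.5]{Hat02}, $T$ is homotopy equivalent to a finite
simplicial complex $K$. View the simplices of $K$ as nonempty subsets of
$\{1,\dots,n\}$ for some $n\geq 3$.

The nonzero cones in the fan of $\p^n$ are indexed by the nonempty, proper
subsets $S\subset\{0,\dots,n\}$. The barycentric subdivision of this fan defines
a smooth, projective toric variety $P$, the blow-up of $\p^n$ along its
coordinate subspaces in order of increasing dimension. It has one invariant
prime divisor $B_S$ for each $S$. Several of these meet iff their index sets
form a chain, and then the intersection is again a smooth, projective toric
variety. Such a variety is connected and simply connected, and its structure
sheaf has no higher cohomology \cite[Secs.3.1, 3.2, 3.5]{Ful93}.

Set $D:=\sum_{S\in K}B_S$. Then $\DD(D)=\NN(D)$ is the barycentric subdivision
of $K$, and Lemma \ref{nerve.lem} gives the rest. \qed

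\section{Construction of singularities}\label{sec.sing}

Let $D=D_1+\cdots+D_m\subset P$ be as in Theorem \ref{small.thm}, and let
$f\in H^0\bigl(P,\o_P(D)\bigr)$ be its equation.

\begin{say}[The affine bundle]\label{bundle.say}
By Serre's theorems there is a very ample line bundle $A$ on $P$ such that
$A(D)$ is globally generated and
$$
H^i\bigl(P,A^k\bigr)=H^i\bigl(P,A^k(-D)\bigr)=0\qtq{for all} i,k\geq 1.
\eqno{(\ref{bundle.say}.1)}
$$
Choose sections $g_0,\dots,g_c$ of $A(D)$ without common zeros, where $c\geq 1$.
(General sections will do if $c=\dim P$.) Let $p:V\to P$ be the total space of
$(A^{-1})^{\oplus(c+1)}$. Its points are the tuples $(x,v_0,\dots,v_c)$ with
$x\in P$ and $v_j\in A^{-1}_x$. Set
$$
Y:=\bigl(f=g_0v_0+\cdots+g_cv_c\bigr)\subset V,
$$
both sides being sections of $p^*\o_P(D)$. The intersection of $Y$ with the zero
section is $(f=0)$, so we regard $D$ as a subvariety of $Y$.

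Cover $P$ by open sets $U$ on which $A$ is trivial, each $D_i$ has an equation
$f_i$, and one of the $g_j$ is invertible. Over $U$ we solve the equation for
this $v_j$ and call the other fiber coordinates $w=(w_1,\dots,w_c)$. Then
$$
Y|_U\cong U\times\c^c_w \qtq{and} D_i|_U=(f_i=w=0).
\eqno{(\ref{bundle.say}.2)}
$$
Hence $Y$ is smooth and irreducible, and $D$ has codimension $c+1\geq 2$ in $Y$.
\end{say}

\begin{say}[The contraction]\label{contr.say}
Embed $P\subset\p^{N-1}$ by $A$, so that $A^{-1}_x$ is the line in $\c^N$
represented by $x$. This makes $Y$ a closed subvariety of
$P\times(\c^N)^{c+1}$. The projection $Y\to(\c^N)^{c+1}$ is proper, and its fiber
over the origin is $D$. It is an embedding on $Y\setminus D$, since $x=[v_j]$
wherever $v_j\neq 0$. Let
$$
Y\stackrel{\pi}{\longrightarrow}X\longrightarrow(\c^N)^{c+1}
$$
be its Stein factorization. Then $X$ is a normal, affine variety. Since $D$ is
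connected, $\pi(D)$ is a single point $0\in X$, and
$Y\setminus D\cong X\setminus\{0\}$. Thus $(0\in X)$ is an isolated singularity
and $\pi$ is a small resolution.
\end{say}

\begin{say}[Proof of (\ref{small.thm}.2)]\label{link.say}
Embed $X$ into an affine space and let $W\subset Y$ be the preimage of the open
ball of radius $0<\epsilon\ll 1$ around $0$. We use two standard facts about such
neighborhoods: $W\setminus D$ is homeomorphic to $L(0\in X)\times(0,\epsilon)$
\cite[Thm.2.10]{Mil68}, and $D\subset W$ is a homotopy equivalence
\cite[Sec.1]{Dur83}.

Now $W$ is a manifold and the $D_i$ are closed submanifolds of real codimension
$\geq 4$. By transversality, loops and homotopies of loops can be moved off them.
Therefore
$$
\pi_1\bigl(L(0\in X)\bigr)\cong\pi_1(W\setminus D)\cong\pi_1(W)\cong\pi_1(D).\qed
$$
\end{say}

\begin{say}[Proof of (\ref{small.thm}.3)]\label{coh.say}
Restriction to the zero section gives a map of short exact sequences
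$$
\begin{array}{ccccccccc}
0&\to&p^*\o_P(-D)&\xrightarrow{\,f-\sum g_jv_j\,}&\o_V&\to&\o_Y&\to&0\\
&&\downarrow&&\downarrow&&\downarrow&&\\
0&\to&\o_P(-D)&\xrightarrow{\qquad f\qquad}&\o_P&\to&\o_D&\to&0.
\end{array}
$$
The morphism $p$ is affine, and $p_*\o_V$ is the direct sum of $\o_P$ and of
copies of the $A^k$ with $k\geq 1$. By (\ref{bundle.say}.1), the first two
vertical maps induce isomorphisms on $H^i$ for every $i>0$. By the five lemma,
so does the third:
$$
H^i(Y,\o_Y)\cong H^i(D,\o_D)\qtq{for} i>0.
$$
For $i>0$ the sheaf $R^i\pi_*\o_Y$ is supported at $0$, and its space of sections
is $H^i(Y,\o_Y)$ because $X$ is affine. \qed
\end{say}

\section{Resolution and the dual complex}\label{sec.res}

It remains to turn $D\subset Y$ into a divisor. Set $Y_0:=Y$ and, for
$k=1,\dots,m$, let $Y_k\to Y_{k-1}$ be the blow-up of the birational transform
of $D_k$. The following proves (\ref{small.thm}.1).

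\begin{prop}\label{res.prop}
The variety $Y_m$ is smooth, the preimage of $D$ is an snc divisor
$E\subset Y_m$, and $\DD(E)\cong\DD(D)$.
\end{prop}

Proof. On $Y_k$, let $E_i$ be the preimage of the $i$th exceptional divisor for
$i\leq k$, and let $Z_i$ be the birational transform of $D_i$ for $i>k$. Their
union is the preimage of $D$. We prove two claims by induction on $k$.
\begin{enumerate}
\item[(a)] $Y_k$ is smooth, $E_1+\cdots+E_k$ is snc and, for every nonempty
$J\subset\{1,\dots,k\}$, the projection to $P$ maps $E_J$ onto $D_J$ with
connected fibers.
\item[(b)] For each $U$ as in (\ref{bundle.say}.2) there is an open subset of
$Y_k|_U$, isomorphic to $U\times\c^c_w$ over $U$, which contains every $Z_i|_U$
and in which
$$
E_i=(f_i=0)\quad\mbox{for $i\leq k$}\qtq{and} Z_i=(f_i=w=0)\quad\mbox{for $i>k$.}
$$
\end{enumerate}
For $k=0$ this is (\ref{bundle.say}.2). Assume the claims for $k$, blow up
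$Z:=Z_{k+1}$, and mark the objects on $Y_{k+1}$ with a prime.

By (b), $Z\cong D_{k+1}$ and $Z\cap E_J\cong D_{J\cup\{k+1\}}$. At a point of $Z$,
the equations $f_{k+1},w_1,\dots,w_c$ of $Z$, together with the equations $f_i$
of the $E_i$ through that point, are part of a coordinate system. Hence $Y_{k+1}$
is smooth and $E'_1+\cdots+E'_{k+1}$ is snc. Moreover, $E'_J$ is the blow-up of
$E_J$ along $Z\cap E_J$, while $E'_{k+1}$ and $E'_{J\cup\{k+1\}}$ are
$\p^c$-bundles over $Z$ and $Z\cap E_J$. This gives (a).

For (b), take the chart $w=f_{k+1}w'$ of the blow-up. It is $U\times\c^c_{w'}$,
and there $E'_i=(f_i=0)$ for $i\leq k+1$. For $i>k+1$, the preimage of
$(Z_i\setminus Z)|_U$ is the dense open subset $(f_{k+1}\neq 0)$ of
$(f_i=w'=0)$. The latter is proper over $U$, hence closed in $Y_{k+1}|_U$, so it
equals $Z'_i|_U$. This gives (b).

For $k=m$ no $Z_i$ is left, so $E=E_1+\cdots+E_m$. By (a), the connected
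components of the $E_J$ correspond bijectively to those of the $D_J$, compatibly
with inclusions. \qed

\begin{say}[Proof of Theorem \ref{main.thm}]
Apply Theorem \ref{small.thm} to the pair $(P,D)$ of
Proposition \ref{toric.prop}. This gives (1) and (2), and it gives (3) for one
resolution. The sheaves $R^i\pi_*\o_Y$ are the same for all resolutions, because
any two are dominated by a third and smooth varieties have rational
singularities \cite[Sec.5.1]{KM98}. \qed
\end{say}

\section{Rational and Cohen--Macaulay singularities}\label{sec.cm}

Nothing in this section is needed for Theorem \ref{main.thm}.

\begin{cor}\cite[Thm.8]{Kol13}
A connected, finite cell complex $T$ represents $\dres(0\in X)$ for some rational
singularity iff $H^i(T,\q)=0$ for all $i>0$.
\end{cor}

Proof. If these groups vanish, then the singularity of Theorem \ref{main.thm} is
rational by (\ref{main.thm}.3). The converse is a known consequence of Hodge
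theory: if $\pi:Y\to X$ is a resolution and $E=\pi^{-1}(0)$ is snc, then
$H^i\bigl(\DD(E),\c\bigr)$ injects into the fiber of $R^i\pi_*\o_Y$ at $0$
\cite[Sec.3]{ABW13}. \qed
\medskip

For the next result we want a threefold, so we return to the case $c=0$. Then $D$
is a divisor, and we kill the loops around it by the method of
\cite[Sec.5]{Kol13}.

\begin{thm}\cite[Thm.4]{Kol13}
A finitely presented group $G$ is the fundamental group of the link of an
isolated Cohen--Macaulay singularity of dimension $\geq 3$ iff its abelianization
is finite.
\end{thm}

Proof. Let $X$ be a small, contractible Stein representative of such a
singularity, and set $X^*:=X\setminus\{0\}$. Since the depth at $0$ is $\geq 3$,
we have $H^i(X^*,\o)=H^i(X,\o)$ for $i=0,1$ \cite{Sch64}. So $H^1(X^*,\o)=0$ and
every invertible function on $X^*$ has a logarithm. The exponential sequence
gives $H^1(X^*,\z)=0$, hence the abelianization of $\pi_1(X^*)$ is finite.

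Conversely, assume that $G$ has finite abelianization.
Proposition \ref{toric.prop} gives $(P,D)$ with
$$
\pi_1(D)\cong G\qtq{and} H^1(D,\o_D)=0.
$$
If $\dim P\geq 4$, both properties survive when we cut $P$ and $D$ by a general
hypersurface $H$ of large degree. Indeed, by the Lefschetz theorem the hypotheses
of (\ref{nerve.lem}.1) and the 2-skeleton of the nerve are preserved, and
$H^2\bigl(D,\o_D(-H)\bigr)=0$ by Serre duality and vanishing. So we reach a pair
$(P^0,D^0)$ with $\dim P^0=3$.

Let now $\sigma:P\to P^0$ be the blow-up of one general point on each component
of $D^0$, let $F$ be the exceptional divisor, and set $D:=\sigma^*D^0-F$. The two
properties still hold. Each $D_i$ contains a curve $C_i:=D_i\cap F\cong\p^1$ that
misses the other components. Set $A:=(\sigma^*B)(-F)$ with $B$ sufficiently
ample, so that $A\cdot C_i=1$. Since $K_P=\sigma^*K_{P^0}+2F$, each of $A$,
$A(D)$, $A(-K_P)$ and $A(-K_P-D)$ has the form $(\sigma^*B')(-aF)$ with
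$1\leq a\leq 3$ and $B'$ sufficiently ample. So all four are very ample, and
(\ref{bundle.say}.1) holds by Kodaira vanishing.

Form $Y=(f=g_0v_0)$ with $g_0$ a general section of $A(D)$. It is smooth where
$g_0\neq 0$. Along $(g_0=0)$ it has local equation $x_1=x_3v_0$ or
$x_1x_2=x_3v_0$. So its only singularities are finitely many nodes on the double
curves of $D$. Paragraphs \ref{contr.say} and \ref{coh.say} apply unchanged. They
give a normal, isolated threefold singularity $(0\in X)$ and show that
$H^1(Y,\o_Y)=0$.

Let $Y'\to Y$ be the blow-up of the nodes and $E\subset Y'$ the preimage of $D$.
In the exact sequence
$$
H^1(Y',\o_{Y'})\to H^1\bigl(X\setminus\{0\},\o_X\bigr)\to H^2_E(Y',\o_{Y'}),
$$
the first term is zero since nodes are rational. The last term is zero by duality
and the vanishing of the higher direct images of $\omega_{Y'}$ \cite{GR70}. The
middle term is $H^2_{\{0\}}(X,\o_X)$, so $X$ is Cohen--Macaulay.

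Finally, take $W$ as in Paragraph \ref{link.say}; the two facts quoted there
still hold. The link of a node is simply connected, so removing the nodes does
not change $\pi_1(W)\cong G$. Hence $\pi_1(W\setminus D)\to G$ is onto, and its
kernel is normally generated by small loops around the $D_i$. The normal bundle
of $D=(v_0=0)$ is $A^{-1}|_D$, whose circle bundle over $C_i$ is $\s^3$. So each
of these loops is contractible in $W\setminus D$, and
$\pi_1\bigl(L(0\in X)\bigr)\cong G$. \qed

\end{document}
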